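\documentclass[aps,pra,twocolumn,twoside]{revtex4}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{How much one-way computation fits into a long-range chain?}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
An analogy with the Ising model led to the conjecture that a cluster chain may become universal if it is given extra C-phase gates that decay more slowly than the inverse square of the distance. We prove that there is such a transition, but at a different point. If the angles are bounded by $r^{-\alpha}$, efficient universal chains exist exactly when $\alpha<1$. We also find the optimal size of the computation. A chain of $N$ qubits can hold a computation of size $N^{2-2\alpha+o(1)}$ for $1/2\le\alpha<1$, and of almost linear size for $\alpha\le 1/2$. In $D$ dimensions the optimal exponent is $\min\{1,\max\{1-1/D,\,2-2\alpha/D\}\}$. The resources that reach these values use single-qubit measurements to focus many weak gates into perfect ones, and they are built recursively from smaller resources of the same kind.
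\end{abstract}

\maketitle

\section{Motivation}

Anders, Hajdu\v{s}ek, Markham and Vedral \cite{AHMV} proposed to read one-way quantum computation \cite{RB,RBB} as a phase transition. One of their predictions concerns one dimension. A cluster chain is not universal, so they considered adding C-phase gates between distant qubits. Carrying over Thouless' result for the Ising chain \cite{Thouless}, they conjectured that gates decaying faster than $r^{-2}$ cannot give universality, while a slower decay might. Their argument is heuristic. Here we settle the question, taking the decaying quantity to be the angle of the gate. We also determine how large a computation a given number of qubits can support, for every decay exponent and every dimension.

Transitions in computational power are known for lossy and for thermal resource states \cite{Browne,Barrett}. For decaying gates the rigorous results have been on the negative side. D\"ur \emph{et al.} \cite{Dur} proved an area law for chains with angles $r^{-\alpha}$ and $\alpha>1$, and bounded entanglement excludes universality \cite{VdN}. Efficient classical simulations are known for general 1D dynamics of constant duration with $\alpha>2$ \cite{Kim}, and for diagonal gates with $\alpha>3D/2$ on restricted inputs and measurements \cite{Atallah}. On the positive side, universal resources can contain non-maximal gates \cite{Gross}. Yamazaki and Takeuchi \cite{YT} showed that any constant non-zero angle suffices on a suitable planar graph. Ghosh \emph{et al.} \cite{Ghosh} studied the fidelity of individual gates on power-law states. None of these works gives a universal chain with decaying angles, or the optimal overhead of one.

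Our main contribution is a construction that does both. The matching upper bound is the easier half. Two ingredients of the construction have unitary ancestors. GHZ blocks were used to amplify power-law interactions in \cite{Eldredge}. Yin \cite{Yin} treated qubits as bosons and focused many weak couplings by a Fourier transform, using time-dependent, non-commuting Hamiltonians. We have only one layer of commuting gates followed by measurements. The signs inside a GHZ block are then random, and the focusing transform must itself be paid for out of the resource.

Section \ref{sec:model} fixes the model and states the result. Section \ref{sec:cut} bounds the size of the computation by counting defects across a cut, and Section \ref{sec:build} constructs resources that reach the bound. Section \ref{sec:end} draws the consequences.

\section{One-way computing with decaying C-phases}\label{sec:model}

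A graph on $N$ qubits with real weights $\phi_{ij}$ defines the state
\begin{equation}
\ket{\Psi}=2^{-N/2}\sum_{x\in\{0,1\}^N}
\exp\Big(i\sum_{i<j}\phi_{ij}x_ix_j\Big)\ket{x}.
\end{equation}
An angle $\pi$ is a $CZ$ gate, and an ordinary graph $G$ with this angle on every edge gives the graph state $\ket{G}$. Place the qubits on a $D$-dimensional cubic array, and fix $\alpha>0$ and an arbitrarily small $\theta>0$. We call $\ket{\Psi}$ an \emph{$\alpha$-resource} if $|\phi_{ij}|\le\pi$ for nearest neighbours and
\begin{equation}\label{eq:decay}
|\phi_{ij}|\le\theta\, r_{ij}^{-\alpha}
\end{equation}
for all other pairs, where $r_{ij}$ is the distance. Within these limits the designer may choose the angles. After the preparation only adaptive single-qubit measurements are allowed.

We use three rules for such measurements.

\emph{Patterns} \cite{RB,RBB}. Consider a circuit with a fixed wiring and $g$ preparations, two-qubit gates and measurements. The choice of each gate may depend on earlier outcomes. The circuit can be run exactly on a fixed graph of degree at most three, with $O(1)$ vertices for each operation. Wires become paths and $CZ$ gates become edges between paths. The input vertices may be in any state, and the outputs appear up to known Pauli operators. A qubit on which the circuit acts only by $CZ$ gates can be attached directly by edges, and it acquires only a known power of $Z$.

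\emph{Wires.} Measuring $a$ and $b$ in the $X$ basis on a path $u,a,b,v$ leaves the edge $uv$, up to known powers of $Z$ on $u$ and $v$. Any edge can therefore be replaced by a path with an even number of inner vertices.

\emph{Substitution.} A weighted graph $\Gamma$ \emph{realises} a graph $H$ if it contains the vertices of $H$, and measuring its other vertices leaves $\ket{H}$ up to known $z$-rotations. The error is the trace distance of the corrected output from $\ket H$. If $H$ is a subgraph of a weighted graph $\Gamma'$, its edges may be replaced by $\Gamma$. Indeed, the other gates of $\Gamma'$ are diagonal and act on vertices that are not measured in this process, so they can be postponed. The corrections are absorbed into later measurement bases, and the errors of several substitutions add.

The first rule suggests an operational version of the computational capacity of \cite{AHMV}. We say that a resource has \emph{capacity} at least $n$ if every graph state with $n$ vertices and degree at most three can be obtained from it with average fidelity at least $1/2$, up to known single-qubit unitaries. The output sites may depend on the graph but not on the outcomes. If the fidelity is close to one, the resource runs every circuit with up to a constant times $n$ gates, whatever its connectivity. Let $C_\alpha(N)$ be the largest capacity of an $\alpha$-resource of $N$ qubits.

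\begin{theorem}\label{thm:main}
For all $D\ge1$, $\alpha>0$ and $\theta>0$ we have $C_\alpha(N)=N^{\gamma_*+o(1)}$, where
\begin{equation}\label{eq:gamma}
\gamma_*=\min\Big\{1,\ \max\Big\{1-\frac1D,\ 2-\frac{2\alpha}{D}\Big\}\Big\}.
\end{equation}
For each $0<\gamma<\gamma_*$ and large $N$, an explicit resource has capacity at least $N^\gamma$, with error $N^{-\omega(1)}$ and polynomial-time classical control. For $D=1$ the capacity is $O(\log^2N)$ if $\alpha=1$, and $O(1)$ if $\alpha>1$.
\end{theorem}

A family of resources is \emph{efficiently universal} if its capacity grows as a positive power of $N$ with vanishing error and efficient control. Such chains thus exist if and only if $\alpha<1$.

\section{Counting defects across a cut}\label{sec:cut}

A domain wall in an Ising chain with couplings $J(r)$ costs the sum of the couplings that cross it, $\sum_r rJ(r)$. This sum diverges for decay as slow as $r^{-2}$, which is the origin of the conjectured exponent. In our problem each gate is controlled by a random bit, so the phases add in quadrature. Number the sites lexicographically and put
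\begin{equation}
\Lambda=\max_k\sum_{i\le k<j}\phi_{ij}^2 .
\end{equation}
The same sum of squares controls the entropy bound of \cite{Dur} and the long-range spin glass \cite{KAS}. We need it to control a rank.

\begin{lemma}\label{lem:cut}
For $0<\eta<1/2$ there is a number $\chi$ with
\[
\log\chi=O\big((1+\Lambda)\log(1/\eta)\log N\big)
\]
such that the following hold. For each $k$, $\ket\Psi$ is within trace distance $\sqrt\eta$ of a state of Schmidt rank at most $\chi$ across the cut after site $k$. Moreover, $\ket\Psi$ is within norm $N\sqrt\eta$ of a matrix product state of bond dimension at most $\chi$, computable in time $\mathrm{poly}(N,\chi)$.
\end{lemma}

\emph{Proof.} Let $U_k$ be the product of the gates between site $k$ and later sites, and let $\ket{\Psi_k}=U_k\cdots U_1\ket{+}^{\otimes N}$. The bits $x_1,\dots,x_k$ are uniform. Given these bits, the later sites of $\ket{\Psi_k}$ are in the product of the states $\ket0+e^{if_j}\ket1$, with $f_j=\sum_{i\le k}\phi_{ij}x_i$.

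Imagine measuring each site $j>k$ in the basis $\ket0\pm e^{i\E f_j}\ket1$, and call the minus outcome a defect. Given the bits, defects occur independently with probabilities $\sin^2(\xi_j/2)\le\xi_j^2/4$. Here $\xi=\Phi z$, with $z_i=x_i-1/2$ and $\Phi=(\phi_{ij})_{j>k,\,i\le k}$. Let $s$ be the number of defects, $w=1/(1+\Lambda)$, and $g$ a standard Gaussian vector. Using $\E e^{tz_i}\le e^{t^2/8}$ we find
\begin{align*}
\E(1+w)^s&\le\E\, e^{w|\Phi z|^2/4}
=\E\, e^{\sqrt{w/2}\;g\cdot\Phi z}\\
&\le\E\, e^{w|\Phi^Tg|^2/16}\\
&=\det(1-w\Phi\Phi^T/8)^{-1/2}\le e^{1/8}.
\end{align*}
The last step uses $w\,\mathrm{tr}\,\Phi\Phi^T\le1$ and $(1-u)^{-1/2}\le e^u$ for $0\le u\le1/2$. Hence $s\le s_0$ except with probability $\eta$, for some $s_0=O((1+\Lambda)\log(1/\eta))$.

Let $P_k$ project onto the patterns with at most $s_0$ defects. It acts on the sites after $k$, has rank at most $\chi=(N+1)^{s_0}$ there, and satisfies $\|(1-P_k)\Psi_k\|\le\sqrt\eta$. The gates still missing from $\ket{\Psi_k}$ do not cross the cut, which proves the first claim.

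By a telescoping sum, $P_{N-1}U_{N-1}\cdots P_1U_1\ket+^{\otimes N}$ is within $N\sqrt\eta$ of $\ket\Psi$. It is a matrix product state whose bond indices are the retained patterns. Its matrix elements are $\bra{x_k,S'}U_k\ket{S}$, where $\ket S$ and $\ket{S'}$ are the product states of patterns at the cuts $k-1$ and $k$. For fixed $x_k$, each is a product of single-qubit overlaps. $\square$

At most $O(|v|N^{1-1/D})$ pairs of sites with difference vector $v$ straddle a given cut. For an $\alpha$-resource we therefore have
\begin{equation}\label{eq:Lambda}
\Lambda=O\Big(N^{1-1/D}\sum_{r\le N^{1/D}}r^{D-2\alpha}\Big).
\end{equation}

To bound the capacity, take as target a cubic expander on $n$ vertices, in which every bisection is crossed by $\Omega(n)$ edges \cite{HLW}. A greedy choice among these edges gives a matching of size $\Omega(n)$ whose endpoints have no other crossing edge between them. The binary adjacency matrix across the bisection thus has rank $\rho\ge cn$ for a constant $c>0$. The graph state has $2^\rho$ equal Schmidt coefficients \cite{Hein}.

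Choose the cut that bisects the output sites. Local measurements do not increase the Schmidt rank, so the fidelity is at most $\chi2^{-cn}+\sqrt\eta$. Taking $\eta=1/16$ gives $n=O(\log\chi)$, and so
\begin{equation}\label{eq:upper}
C_\alpha(N)=O\big((1+\max_\Psi\Lambda)\log N\big).
\end{equation}
With Eq.~\eqref{eq:Lambda} and $C_\alpha(N)\le N$, this gives $C_\alpha(N)\le N^{\gamma_*+o(1)}$. It also gives $O(\log^2N)$ for $D=\alpha=1$.

For $D=1$ and $\alpha>1$, a defect at distance $r$ from the cut has probability at most $\E\xi_j^2/4=O(r^{1-2\alpha})$, which is summable. With probability $15/16$ all defects lie within a constant distance of the cut. We may then take $\chi$ constant, and the capacity is bounded. This proves all upper bounds in Theorem \ref{thm:main}.

\section{Focusing weak gates}\label{sec:build}

We now work on a line with $0<\alpha<1$. It helps to relax the geometry first. A \emph{layout} of length $L$ and \emph{load} $Q\ge1$ is a weighted graph whose vertices have positions $y_u\in[0,L]$, with at most $Q$ vertices in any unit interval and
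\begin{equation}
|\phi_{uv}|\le Q\,(1+|y_u-y_v|)^{-\alpha}.
\end{equation}

\bigskip

\textbf{Trading load for length.} A GHZ block of $m$ qubits made by measurement has random signs. Its coupling to another such block is enhanced by a factor of order $m$, while distances grow by $m$ and cost a factor $m^{\alpha}$. There is a net gain for $\alpha<1$, and a stopping rule makes the resulting angles exact.

\begin{lemma}\label{lem:dilute}
The state of a layout of length $L\ge2$ and load $Q$ can be obtained, up to known single-qubit unitaries and with failure probability at most $\epsilon<1/2$, from an $\alpha$-resource on a chain of $L\,(Q\log(L/\epsilon))^{O(1)}$ qubits.
\end{lemma}

\emph{Proof.} Label the vertices $1,\dots,n$ in order of position, so $n\le Q(L+1)$. Since $|u-v|\le Q(1+|y_u-y_v|)$, we have $|\phi_{uv}|\le Q^2|u-v|^{-\alpha}$. Put
\begin{gather*}
b=\lceil\log_2(n/\epsilon)\rceil,\qquad m=2bh^2,\\
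h=\big\lceil(8bQ^2/\theta)^{1/(2-2\alpha)}\big\rceil .
\end{gather*}
Take a cluster chain of $2mn$ sites and give each vertex a segment of $2m$ of them. Call the odd sites \emph{data} and the even sites \emph{links}. For $u\ne v$, couple every data site of segment $u$ to every data site of segment $v$ with angle $\phi_{uv}/h^2$. These sites are at most $4m|u-v|$ apart, and $Q^2h^{-2}\le\theta(4m)^{-\alpha}$. Hence Eq.~\eqref{eq:decay} holds.

In each segment, measure the links in the $X$ basis from left to right. A link has only its two $CZ$ edges, so it reveals the parity of the neighbouring data bits. These parities are independent and uniform. The $j$-th data bit becomes $x_j=t_j+s_jx_1$, where $t_j\in\{0,1\}$ is known and $s_j=(-1)^{t_j}$.

Stop at the first $\tau$ with $|s_1+\dots+s_\tau|=h$. Up to an overall sign this sum is a simple random walk. From any point of $(-h,h)$ its mean exit time is at most $h^2$, so it exits within $2h^2$ steps with probability at least $1/2$. Thus $\tau\le m$ in all segments, except with probability $n2^{-b}\le\epsilon$.

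Measure all sites of the segment after the $\tau$-th data site in the $Z$ basis. The sum of the data bits of segment $u$ is now $c_u+hz_u$, where $c_u$ is known and $z_u$ is $x_1$ or $1-x_1$. Two segments contribute the phase
\[
\phi_{uv}h^{-2}(c_u+hz_u)(c_v+hz_v),
\]
which equals $\phi_{uv}z_uz_v$ up to known terms in one variable. Finally, measuring the data sites $2,\dots,\tau$ in the $X$ basis removes them and adds only known signs. $\square$

Every graph on $n$ vertices is a layout of length $n$ and load $\pi n^\alpha$. Lemma \ref{lem:dilute} therefore already gives efficient universality. To reach the optimal exponent, each stretch of the chain must serve many edges at the same time.

\bigskip

\textbf{The recursion.} Call a quantity \emph{small} if it is $L^{o(1)}$ and \emph{negligible} if it is $L^{-\omega(1)}$. A graph drawn on $[0,L]$ is \emph{$\gamma$-sparse} if its degree is small and every interval of length $L^{1-\gamma}$ contains a small number of vertices. For $0\le\gamma<1$ consider the following statement.

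\smallskip
$\mathcal S(\gamma)$: every $\gamma$-sparse graph is realised, with its vertices left in place and with negligible error, by a layout of small load.
\smallskip

\noindent The bounds on load and error are to be uniform over all graphs that obey a given sparsity bound.

\begin{proposition}\label{prop:rec}
$\mathcal S(0)$ holds, and $\mathcal S(\gamma)$ implies $\mathcal S(\gamma')$ for
\begin{equation}\label{eq:rec}
\gamma'=\min\{1-\alpha+\alpha\gamma,\ 2-2\alpha\}.
\end{equation}
\end{proposition}

\emph{Proof.} A $0$-sparse graph has a small number of edges. Replacing each by a wire with steps of length at most one proves $\mathcal S(0)$.

Now assume $\mathcal S(\gamma)$ and let $G$ be $\gamma'$-sparse. Note that $1-\alpha\le\gamma'<1$. Cut the line into $R=\Theta(L^{1-\alpha})$ \emph{blocks} of length $M=\Theta(L^\alpha)$. Cut each block into $B$ \emph{cells} of length $\ell=\Theta(L^{1-\gamma'})$. The two terms in Eq.~\eqref{eq:rec} ensure that
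\begin{equation}\label{eq:two}
\ell=\Omega(M^{1-\gamma}),\qquad B\le R,
\end{equation}
where we adjust constants so that $M$ and $B$ are powers of two. Since $M$ is a positive power of $L$, the words small and negligible mean the same on both scales. We fix
\[
d=\lceil(\log_2L)^{2/3}\rceil,\quad \kappa=2^{-d},\quad T=\lceil\kappa^{-2}\ln^2L\rceil .
\]
Then $2^{O(d)}$ and $T$ are small, while $(2\kappa)^d$ is negligible.

\smallskip
\emph{Step 1: spreading the edges.} Let each cell contain at most $\Delta$ ends of edges, with $\Delta$ a small integer. As in two-hop routing \cite{VB}, we replace each edge $uv$ by a wire $u,a,b,v$, with $a$ and $b$ in one intermediate block.

The intermediate blocks are chosen greedily. For an edge with ends in blocks $A$ and $A'$, exclude every block already chosen for $4\Delta$ edges with an end in $A$, and likewise for $A'$. Each of these rules excludes at most $B/4\le R/4$ blocks. Exclude also every block already chosen for $2\Delta B$ edges. There are at most $\Delta BR/2$ edges, so this excludes at most $R/4$ blocks. A choice always remains.

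Spread the new vertices of each block evenly over its cells. After multiplying $\Delta$ by a constant, each cell still contains at most $\Delta$ ends, and \emph{any two distinct blocks are joined by at most $\Delta$ edges}. We keep the name $G$ for this graph.

\smallskip
\emph{Step 2: an ideal scheme with oscillators.} Put one harmonic oscillator in each unit interval. Let $q$ be the sum of its creation and annihilation operators, so that $q$ is standard Gaussian in the vacuum. Give $T$ \emph{channels} to every edge between distinct blocks.

Let $B'$ be the least power of two with $B'\ge\Delta TB$. For large $L$ we have $B'\le M$, because $\ell$ is a positive power of $L$. Divide the $M$ modes of a block into $B'$ equal consecutive groups. Assign distinct rows of the $B'\times B'$ Walsh--Hadamard matrix to the channels $c$ that end in block $A$. Let $v_{c,A}$ be the vector supported on $A$ whose entries are $\pm M^{-1/2}$, with the sign on each group given by the row of $c$. All these vectors are orthonormal. Writing $A$ and $A'$ for the two ends of $c$, define
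\begin{gather}
K=\kappa\sum_c\big(v_{c,A}v_{c,A'}^T+v_{c,A'}v_{c,A}^T\big),\\
\ket\Omega=\exp\Big(i\sum_{a<b}K_{ab}q_aq_b\Big)\ket{0}.\label{eq:Omega}
\end{gather}
The matrix $K$ vanishes within each block, and
\begin{equation}\label{eq:K}
\|K\|\le\kappa,\qquad |K_{ab}|\le\kappa\Delta T/M .
\end{equation}
The second bound is where Step 1 is needed.

Now apply beam splitters, by which we mean passive two-mode gates that act orthogonally on the $q$'s. In each group, a cascade between neighbouring modes collects the normalised sum of the group in its last mode. In each block, a fast Walsh--Hadamard transform with $O(B'\log B')$ beam splitters then acts on the $B'$ collected modes. The vacuum is invariant, and each combination $v_{c,A}\cdot q$ becomes the position of a single mode. Every channel thus ends up in its own state $e^{i\kappa qq'}\ket{00}$, and all other modes end in the vacuum.

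Since $\ket1=q\ket0$, the amplitudes of $\ket{00}$ and $\ket{11}$ in this state are
\begin{align*}
a_0&=\E\,e^{i\kappa qq'}=(1+\kappa^2)^{-1/2},\\
a_1&=\E\,qq'e^{i\kappa qq'}=i\kappa(1+\kappa^2)^{-3/2}.
\end{align*}
Those of $\ket{01}$ and $\ket{10}$ vanish by symmetry. Apply the filter $|a_1/a_0|\,\ket0\bra0+\ket1\bra1$ at one end and $\ket0\bra0+\ket1\bra1$ at the other \cite{BBPS}. Both succeed with probability $2|a_1|^2\ge\kappa^2$, and they leave a maximally entangled pair.

Except with probability $e^{-\ln^2L}$, one of the $T$ channels of an edge $uv$ succeeds. Classically controlled swaps move its pair to two designated qubits, and local gates turn it into $CZ\ket{++}$. We attach these qubits to $u$ and $v$ by $CZ$ gates and measure them in the $X$ basis. By the wire rule this creates the edge $uv$.

\smallskip
\emph{Step 3: oscillators from qubits.} Let $\hat q$ be the compression of $q$ to the levels $0,\dots,d-1$. Its eigenvalues there satisfy $|\lambda_k|\le2\sqrt d$. With suitable signs of the eigenvectors, $\ket0=\sum_{k=1}^d\sqrt{w_k}\,\ket{\lambda_k}$.

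At the position of each mode $a$, place $T$ registers of $d$ qubits, which we call \emph{ports}. Label them $(a,t,k)$ with $t\le T$ and $k\le d$. Couple $(a,t,k)$ to $(b,t',k')$ with the angle
\begin{equation}\label{eq:ports}
K_{ab}\,\lambda_k\lambda_{k'} .
\end{equation}
The resulting phase is $\sum_{a<b}K_{ab}Y_aY_b$, where $Y_a=\sum_{t,k}\lambda_kx_{a,t,k}$.

Let $e_k$ be the $d$-bit string with a single one at position $k$. On each register perform the diagonal two-outcome measurement whose success operator is $\sum_k\sqrt{w_k}\,\ket{e_k}\bra{e_k}$. It commutes with the C-phases, so the registers succeed independently with probability $2^{-d}$. Except with negligible probability, every mode has a successful register. Swap the first one into a designated place and measure the other registers in the $Z$ basis.

Identify $\ket{e_k}$ with $\ket{\lambda_k}$. Then $Y_a$ equals $\hat q_a$ plus a known constant. The constants produce known single-mode unitaries, which we undo. This leaves exactly the state $\ket{\hat\Omega}$ given by Eq.~\eqref{eq:Omega} with every $q_a$ replaced by $\hat q_a$.

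We run Step 2 on these truncated modes. A beam splitter conserves the total excitation number of its two modes. We replace it by the unitary that agrees with it when this number is below $d$ and is the identity otherwise. This unitary preserves the truncated space.

\smallskip
\emph{Step 4: the truncation error.} All vectors are compared in the full Fock space. In the vacuum, the odd moments of $q$ and $\hat q$ vanish. The even moments of $\hat q$ are at most those of $q$, because all matrix elements are non-negative and compression only removes some of them.

Pass from $\ket\Omega$ to $\ket{\hat\Omega}$ one mode at a time. Replacing mode $a$ changes the vector by the norm of $(e^{iq_aF}-e^{i\hat q_aF})\ket0$, where $F=\sum_bK_{ab}q'_b$ and each $q'_b$ is $q_b$ or $\hat q_b$. The sum omits $b=a$, and $\sum_bK_{ab}^2\le\kappa^2$. Comparing moments term by term with a Gaussian gives $\|F^d\ket0\|^2\le(2d-1)!!\,\kappa^{2d}$. Also $q^j\ket0=\hat q^j\ket0$ for $j<d$, so the Taylor terms of these orders cancel. The remainders bound the change by
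\[
\frac{\big(\|q^d\ket0\|+\|\hat q^d\ket0\|\big)\,\|F^d\ket0\|}{d!}\le2(2\kappa)^d,
\]
where we used $(2d-1)!!\le2^dd!$.

Next consider the ideal state just before a beam splitter. It has the form \eqref{eq:Omega} with $K$ conjugated by an orthogonal matrix that preserves the blocks. The new matrix still has norm at most $\kappa$ and vanishes within blocks. Condition on the positions of all other modes. The two incoming modes are then in coherent states with amplitudes $iF_1$ and $iF_2$, where $F_1$ and $F_2$ are centred Gaussian variables of variance at most $\kappa^2$. Their total excitation number is Poisson with mean $F_1^2+F_2^2$. It is at least $d$ with probability at most
\[
\E(F_1^2+F_2^2)^d/d!\le(2\kappa)^{2d}.
\]
Truncating this beam splitter therefore changes its action on the ideal state by at most $2(2\kappa)^d$ in norm.

There are $L^{1+o(1)}$ modes and beam splitters. By a telescoping sum, the state that enters the filters differs from the ideal one by $L^{1+o(1)}(2\kappa)^d$, which is negligible.

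\smallskip
\emph{Step 5: the layout.} The operations of Steps 2 and 3 form an adaptive circuit with fixed wiring and with the ports as inputs. Each operation acts on $O(d)$ qubits of one block, so it can be made from $2^{O(d)}$ two-qubit gates \cite{Barenco}. Replace the circuit by its pattern. The vertices of $G$ take part only through $CZ$ gates. The pattern, the gates \eqref{eq:ports} and the edges of $G$ inside blocks therefore together realise $G$ with negligible error.

Three kinds of gates must now be accommodated. First, by Eq.~\eqref{eq:K} the angles \eqref{eq:ports} are at most $4d\kappa\Delta T/M=L^{-\alpha+o(1)}$. They respect a small load at every distance up to $L$.

Second, the preparation in Step 3 and the cascades involve only a mode and its neighbour. We put their vertices at the positions of the modes. This adds a small number of vertices per unit length, joined by edges of bounded length.

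Third, the Walsh--Hadamard transform, the filters and the subsequent operations need $BL^{o(1)}$ vertices in each block. Spread them evenly over the cells. Let $H_A$ consist of the edges incident to these vertices in block $A$, together with the edges of $G$ inside $A$. The other endpoints of these edges are vertices of $G$ and outputs of cascades, of which each cell has a small number. By Eq.~\eqref{eq:two}, $H_A$ is $\gamma$-sparse on an interval of length $M$. Substitute for each $H_A$ the layout supplied by $\mathcal S(\gamma)$. The total load is small and the total error is negligible. $\square$

\bigskip

\textbf{A programmable chain.} Iterating Eq.~\eqref{eq:rec} from zero gives $\mathcal S(\gamma_k)$ with
\begin{equation}
\gamma_k=\min\{1-\alpha^k,\ 2-2\alpha\}.
\end{equation}
For $\alpha>1/2$ this reaches $2-2\alpha$ after finitely many steps. For $\alpha\le1/2$ it tends to one.

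It remains to serve all targets with one resource. The edges of a graph of degree at most three split greedily into five matchings. Start with $n$ qubits in $\ket+$. For each matching, permute the qubits so that partners are adjacent, and apply $CZ$ gates to the partners. A Bene\v{s} network \cite{Benes} performs any permutation with a fixed wiring of $O(n\log n)$ optional swaps. The pattern of this circuit is a single graph with $O(n\log n)$ vertices, from which every target can be obtained exactly.

Spread this graph evenly over a length $L=n^{1/\gamma_k}$, which makes it $\gamma_k$-sparse. Apply $\mathcal S(\gamma_k)$ and then Lemma \ref{lem:dilute} with $\epsilon=e^{-\ln^2L}$. We obtain an $\alpha$-resource with $N=n^{1/\gamma_k+o(1)}$ qubits and negligible error. The recursion has the fixed depth $k$, and each level uses only greedy choices and linear algebra in dimension $2^{O(d)}$. All angles and measurement bases can thus be computed to negligible error in polynomial time. This proves Theorem \ref{thm:main} for $D=1$.

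\bigskip

\textbf{Higher dimensions.} Let $D\ge2$ and pass to a subcube whose side is a power of two, losing a constant factor in $N$. Order its sites along a Hilbert curve. Consecutive sites are then neighbours, and $r_{ij}=O(|i-j|^{1/D})$. A chain with exponent $\alpha/D$ and a sufficiently small prefactor becomes an $\alpha$-resource on the cube. For $\alpha<D$ this gives the exponent $\min\{1,2-2\alpha/D\}$.

The exponent $1-1/D$ follows from standard routing with nearest-neighbour gates alone. Any permutation of a $(D-1)$-dimensional grid takes a number of layers of neighbouring swaps linear in its side \cite{ACG}. Run the five-matching circuit on such a grid, with time along the remaining axis. Its pattern is a subgraph of the cubic lattice, and it fits for $n=\Omega(N^{1-1/D})$. The proof of Theorem \ref{thm:main} is complete.

\section{Implications and Conclusions}\label{sec:end}

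We point out two consequences. The first concerns classical simulation. Adaptive single-qubit measurements on a matrix product state can be sampled in time polynomial in $N$ and $\chi$ \cite{Vidal,VdNsim}. Apply Lemma \ref{lem:cut} with inverse-polynomial $\eta$, or store the full state if $\gamma_*=1$. Every one-way computation on an $\alpha$-resource can then be sampled to inverse-polynomial error in time $\exp(N^{\gamma_*+o(1)})$. For a chain with $\alpha\ge1$ the time is quasi-polynomial. Conversely, suppose there were a simulation in time $\exp(N^\beta)$ with $0<\beta<\gamma_*$. By Theorem \ref{thm:main} it would sample every quantum circuit with $g$ gates in time $\exp(g^{1-\delta})$ for some $\delta>0$. Unless that is possible, $\gamma_*$ is also the exact exponent of the classical cost.

The second consequence is that a single periodic chain suffices if any polynomial overhead is acceptable. Fix $\alpha<1$ and an integer $c\ge2$. For $k\ge0$ put
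\[
n_k=2^{2^k},\qquad h_k=n_k^c,\qquad m_k=2n_kh_k^2 .
\]
Take a cluster chain and number its data sites consecutively. Couple two data sites whose numbers differ by $r$ with angle $\pi/h_k^2$ whenever
\[
|r-3m_k|<m_k\quad\text{or}\quad|r-3m_k(n_k+1)|<m_k .
\]
This rule has period two. Such sites are at most $20n_k^{2c+2}$ apart, so Eq.~\eqref{eq:decay} holds for all $k$ once $c$ is large enough.

To each lattice point $(a,b)$ with $0\le a,b<n_k$, assign the segment of $m_k$ data sites that starts at number $3m_k(a+(n_k+1)b)$. Measure all sites outside the segments in the $Z$ basis. The couplings of scale $k$ join exactly the segments of adjacent lattice points. We have $3m_k(n_k+1)^2\le2m_{k+1}$ for all $k$, and different segments are more than $2m_k$ data sites apart. Larger scales therefore do not couple the segments. Smaller scales act only inside a segment, where they add known single-qubit phases. The protocol of Lemma \ref{lem:dilute} now yields an $n_k\times n_k$ cluster state from $n_k^{O(c)}$ sites, except with probability $n_k^22^{-n_k}$.

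These results decide the one-dimensional conjecture of \cite{AHMV} for decaying angles. Decay faster than $r^{-2}$ does exclude universality, but so does every exponent between one and two for efficient computation. Thouless' criterion gives the correct threshold when it is applied to the \emph{square} of the angle. Below the threshold, the logarithm of the capacity is fixed to leading order by the same sum of squares, until the capacity saturates at the number of qubits. In $D\ge2$ dimensions, long-range gates improve the exponent of the ordinary cluster state exactly when $\alpha<(D+1)/2$.

Several questions remain. Our resources use full-strength nearest-neighbour gates and engineered long-range angles, and we make no claim of universality for the exact profile $\theta r^{-\alpha}$ or for random signs. We have not treated noise, and the $N^{o(1)}$ factors are large at practical sizes. Finally, at the critical point $D=\alpha=1$ we know only that the capacity is $O(\log^2N)$. Whether it is unbounded there, and whether the answer depends on $\theta$, is open.

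\end{document}
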